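# A short proof of the Billerey–Dieulefait theorem, without Eisenstein series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Billerey and Dieulefait gave explicit conditions on the primes $\ell$ at which the residual Galois representation of a newform on $\Gamma_0(N)$ is reducible. We give a short proof of their main theorem, uniform in the weight and the level. One matrix entry of the $\ell$-adic representation defines a cocycle. If it ramifies at a prime $p$, the tame relation gives a congruence for $p^k$. If it ramifies nowhere, Jacobi sums show that $\ell$ divides a Bernoulli number.

## 1. Introduction

Let $f=\sum a_ne^{2\pi inz}$ be a newform of even weight $k\ge2$ on $\Gamma_0(N)$, with coefficient field $K$. Let $\lambda$ be a prime of $K$ above $\ell$, and let $\bar\rho$ be the associated semisimple residual representation. Let $c$ be the largest integer with $c^2\mid N$. For a primitive Dirichlet character $\epsilon$ of conductor $c_0$, define $B_{j,\epsilon}$ by
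$$\sum_{a=1}^{c_0}\epsilon(a)\frac{te^{at}}{e^{c_0t}-1}=\sum_{j\ge0}B_{j,\epsilon}\frac{t^j}{j!}.$$

The main result of [BD] is the following. We use the numbering of the October 2012 preprint.

**Theorem 1** ([BD, Theorem 2.2]). *Suppose that $\bar\rho$ is reducible, $\ell\nmid N$ and $\ell\ge k-1$.*

1. *If $N$ is not a square, there is an even Dirichlet character $\eta$ modulo $c$ such that, for every prime $p$ with $v_p(N)$ odd,*
   - *either $v_p(N)\ge3$ and $p\equiv\pm1\pmod\ell$,*
   - *or $v_p(N)=1$ and $\ell$ divides the norm of $p^k-\eta(p)$ or of $p^{k-2}-\eta(p)$.*
2. *If $N=c^2$, then*
   - *either some prime $p$ has $v_p(N)=2$ and $p\equiv\pm1\pmod\ell$,*
   - *or there is a primitive character $\nu$ modulo $c$ such that, if $\ell>k+1$, then $\ell$ divides the norm of $p^k-\epsilon^{-1}(p)$ for some prime $p\mid c$, or the numerator of the norm of $B_{k,\epsilon}/2k$. Here $\epsilon$ is the primitive character attached to $\nu^{-2}$.*

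### Previous proofs

The case $N=1$ is due to Ribet [Ri75, Lemma 5.2]. The proof in [BD] starts from the Carayol–Livné classification of the ways in which the conductor can drop modulo $\ell$ [Ca89, Li]. It then builds an Eisenstein series and identifies it with $f$ modulo $\ell$, using Katz's theory of modular forms modulo $\ell$ and his $\theta$-operator. Finally it applies the $q$-expansion principle and computes the constant terms at the cusps. Two complementary theorems in weight 2 each need another Eisenstein series and another computation.

Billerey and Menares [BM, Proposition 4] unified and somewhat simplified the constant-term computation, with a separate analytic argument in weight 2. Peaucelle [Pe] used their formula to extend the same strategy to arbitrary nebentypus. These are the simplest proofs I know of. Lang, Pollack and Wake [LPW] have recently avoided constant terms in the opposite problem, that of constructing Eisenstein congruences.

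### What is new

The contribution is the proof, which is given in full in §3. It uses no Eisenstein series, cusps, $L$-functions, modular forms modulo $\ell$ or Carayol–Livné classification. Weight 2 and level 1 need no special treatment. The same argument also gives [BD, Theorem 2.4], whose original proof is the longest in that paper.

The inputs are the standard properties of Deligne's representation listed in §2, and textbook algebraic number theory. Three of these inputs are not used in [BD]: the irreducibility of the $\ell$-adic representation, the $\ell$-adic form of the ordinary filtration, and unramified class field theory. The link with Bernoulli numbers is proved here directly, without quoting the theorems of Herbrand or Stickelberger.

For completeness, §4 proves the remaining theorems of [BD], so the whole explicit large image theorem is recovered.

### Credit

The individual ideas are classical. The cocycle is Ribet's [Ri76], in the matrix form used by Wiles [Wi90]. Lemma 4 is a form of Herbrand's theorem [He]. Its proof uses the Jacobi–Kummer factorization of Jacobi sums and Voronoi's congruence (compare [IR, Chapters 14 and 15]). Lemma 3 is an easy case of the analysis of Carayol and Livné. The relation between Ribet's classes and Euler factors is studied in [DF]. In level 1, the possibility of combining Ribet's construction with Herbrand's theorem is surely known to experts. I have not seen it used to prove Theorem 1.

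## 2. Standard facts

Fix an embedding $\overline{\mathbf Q}\subset\overline{\mathbf Q}_\ell$ inducing $\lambda$. Let $\mathfrak m$ be the maximal ideal of the valuation ring of $\overline{\mathbf Q}_\ell$, and $\mathbf F$ the residue field. A congruence with no stated modulus is a congruence of integral elements modulo $\mathfrak m$.

Write $G_p\supset I_p\supset P_p$ for decomposition, inertia and wild inertia groups at $p$. The group $P_p$ is pro-$p$, the quotient $I_p/P_p$ is procyclic, and every arithmetic Frobenius element $\phi\in G_p$ satisfies the *tame relation*
$$\phi x\phi^{-1}x^{-p}\in P_p\qquad(x\in I_p).\tag{1}$$

Let $\chi$ be the $\ell$-adic cyclotomic character. Let $\rho$ be Deligne's representation of $G_{\mathbf Q}$ on $V=\overline{\mathbf Q}_\ell^{\,2}$ attached to $f$. It is unramified at each $p\nmid\ell N$, with $\operatorname{tr}\rho(\mathrm{Frob}_p)=a_p$, and $\det\rho=\chi^{k-1}$. We use three facts about it.

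**(A)** $\rho$ is irreducible [Ri77, Theorem 2.3].

**(B)** (Langlands, Carayol [Ca86].) For $p\ne\ell$,
$$v_p(N)=2-\dim V^{I_p}+\mathrm{Sw}_p(\rho),$$
where the Swan conductor $\mathrm{Sw}_p(\rho)$ depends only on $\rho|_{P_p}$. If $v_p(N)=1$, then $a_p=\pm p^{k/2-1}$ and
$$\rho|_{G_p}\simeq\begin{pmatrix}\chi\mu&*\\0&\mu\end{pmatrix},$$
where $\mu$ is unramified and $\mu(\mathrm{Frob}_p)=a_p$.

**(C)** Let $\ell\nmid N$ and $\ell\ge k-1$.

- If $a_\ell\not\equiv0$ (the *ordinary* case), then $V$ has a $G_\ell$-stable line with unramified quotient [Wi88, Theorem 2]. For $\ell\le3$ we use this only modulo $\mathfrak m$ (Deligne; [Ed, Theorem 2.5]).
- If $a_\ell\equiv0$, then $\bar\rho|_{G_\ell}$ is irreducible, and $\bar\rho|_{I_\ell}\simeq\omega_2^{k-1}\oplus\omega_2^{\ell(k-1)}$ for a fundamental character $\omega_2$ of level 2 (Fontaine; [Ed, Theorem 2.6]).

## 3. Proof of Theorem 1

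Assume the hypotheses of Theorem 1. By (C), $f$ is ordinary and
$$\bar\rho\simeq\bar\nu\oplus\bar\nu^{-1}\bar\chi^{k-1},\tag{2}$$
with $\bar\nu$ unramified at $\ell$. Let $\nu$ be the Teichmüller lift of $\bar\nu$, viewed as a primitive Dirichlet character of conductor $\mathfrak c$. Let $\epsilon$ be the primitive character attached to $\nu^{-2}$. Its conductor $c_0$ is prime to $\ell$.

The main step is the following congruence, valid for every level. Versions of it are proved with Eisenstein series in [BD, BM, Pe].

**Proposition 2.** *If $\ell>k+1$, then either $\epsilon(p)p^k\equiv1$ for some prime $p\mid N$, or $B_{k,\epsilon}\equiv0$.*

### 3.1. The level

**Lemma 3.** *Let $p\neq\ell$ be prime. If $p\mid\mathfrak c$, then $v_p(N)=2v_p(\mathfrak c)$. If $p\nmid\mathfrak c$, then $v_p(N)\le2$, and equality implies $p\equiv\pm1\pmod\ell$.*

*Proof.* The group $P_p$ acts on $V$ through a finite $p$-group. A representation of such a group is determined by its reduction modulo $\mathfrak m$. So $\rho\simeq\nu\oplus\nu^{-1}$ on $P_p$, and $\mathrm{Sw}_p(\rho)=2\,\mathrm{Sw}_p(\nu)$.

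If $p\mid\mathfrak c$, both characters in (2) ramify at $p$, so $V^{I_p}=0$. Then (B) gives $v_p(N)=2+2\,\mathrm{Sw}_p(\nu)=2v_p(\mathfrak c)$.

If $p\nmid\mathfrak c$, then $P_p$ acts trivially and $v_p(N)=2-\dim V^{I_p}$. A topological generator of $I_p/P_p$ has eigenvalues $w,w^{-1}$ with $w\equiv1$. By (1), $w^p=w^{\pm1}$. If $v_p(N)=2$, then $w\ne1$. So $w$ is a nontrivial root of unity of $\ell$-power order, and $\ell\mid p\mp1$. ∎

### 3.2. Bernoulli numbers

In §3.2 and §3.3 we assume $\ell>k+1$. Put
$$m=\ell c_0,\qquad L=\mathbf Q(\zeta_m),\qquad U=\{a:0<a<m,\ \gcd(a,m)=1\}.$$
For $a\in U$, let $\sigma_a$ be the automorphism $\zeta_m\mapsto\zeta_m^a$ of $L$. Let $\langle n\rangle$ be the least non-negative residue of $n$ modulo $m$.

Since $\ell\nmid c_0\,(k+1)!$, the series $(e^{c_0t}-1)/t$ is a unit of $\mathbf Z_{(\ell)}[t]/(t^{k+1})$. Hence $B_{j,\epsilon}\in\mathbf Z_{(\ell)}[\epsilon]$ for $j\le k$. In the same ring, $(e^{mt}-1)/t\equiv m\pmod{\ell^2}$. Compare the coefficients of $t^k$ in
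$$\sum_{a=1}^m\epsilon(a)e^{at}=\frac{e^{mt}-1}{t}\sum_{j\ge0}B_{j,\epsilon}\frac{t^j}{j!}.$$
The terms with $a\notin U$ contribute $0$ modulo $\ell^2$, so
$$S:=\sum_{a\in U}\epsilon(a)a^k\equiv mB_{k,\epsilon}\pmod{\ell^2}.\tag{3}$$

**Lemma 4.** *Suppose there is a nonzero homomorphism $h$ from the class group of $L$ to $(\mathbf F,+)$ such that $h(\sigma_a^{-1}\mathfrak a)=\epsilon(a)a^{k-1}h(\mathfrak a)$ for all $a\in U$ and all ideals $\mathfrak a$. Then $B_{k,\epsilon}\equiv0$.*

*Proof.* Every ideal class contains infinitely many primes of degree one. So we may choose a prime $\mathfrak q$ with $h(\mathfrak q)\ne0$, lying over a rational prime $q=1+md$. Let $\xi$ be the character of $\mathbf F_q^\times$ of order $m$ with $\xi(x)\equiv x^d\pmod{\mathfrak q}$. For $1\le j\le m-2$, the Jacobi sum
$$J_j=\sum_{x\ne0,1}\xi(x)\,\xi(1-x)^j$$
satisfies $J_j\bar J_j=q$, because $\xi$, $\xi^j$ and $\xi^{j+1}$ are nontrivial [IR, §8.3]. For $a\in U$,
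$$\sigma_aJ_j\equiv\sum_{x\in\mathbf F_q}x^{ad}(1-x)^{\langle aj\rangle d}\pmod{\mathfrak q}.$$

A polynomial of degree less than $q-1$ sums to zero over $\mathbf F_q$. Thus $\mathfrak q\mid\sigma_aJ_j$ whenever $a+\langle aj\rangle<m$. Exactly one of $a$ and $m-a$ satisfies this inequality, and $\sigma_aJ_j\cdot\sigma_{m-a}J_j=q$ has $\mathfrak q$-valuation 1. So $\sigma_a\bar J_j=\sigma_{m-a}J_j$ has valuation $0$ if $a+\langle aj\rangle<m$, and valuation $1$ otherwise. That is,
$$v_{\mathfrak q}(\sigma_a\bar J_j)=\lfloor a(j+1)/m\rfloor-\lfloor aj/m\rfloor.$$
For $b\in U$ it follows that
$$(\bar J_1\cdots\bar J_{b-1})=\prod_{a\in U}(\sigma_a^{-1}\mathfrak q)^{\lfloor ab/m\rfloor}.$$
Apply $h$ to this principal ideal and divide by $h(\mathfrak q)$. This gives
$$T:=\sum_{a\in U}\lfloor ab/m\rfloor\,\epsilon(a)a^{k-1}\equiv0.$$

The map $a\mapsto ab-m\lfloor ab/m\rfloor$ permutes $U$. So, by the binomial theorem,
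$$S\equiv\epsilon(b)b^kS-km\,\epsilon(b)b^{k-1}T\pmod{\ell^2}.$$
Substitute (3) and divide by $m$ to get $(\epsilon(b)b^k-1)B_{k,\epsilon}\equiv0$. Choose $b$ to be $1$ modulo $c_0$ and a primitive root modulo $\ell$. Then $\epsilon(b)b^k\not\equiv1$, since $k<\ell-1$. ∎

### 3.3. Proof of Proposition 2

**Step 1: a cocycle.** Choose $\tau\in I_\ell$ with $u:=\chi(\tau)^{k-1}\not\equiv1$. By (C), $\rho(\tau)$ has eigenvectors $e_1,e_2$ with eigenvalues $1,u$, and the line through $e_2$ is $G_\ell$-stable. In this basis write
$$\rho=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}.$$
Then $\beta$ vanishes on $I_p$ for every $p\nmid N$, *including $p=\ell$*.

By (2), the traces of $\rho(g)$ and $\rho(\tau g)$ are
$$\alpha(g)+\delta(g)\equiv\nu(g)+(\nu^{-1}\chi^{k-1})(g),\qquad \alpha(g)+u\,\delta(g)\equiv\nu(g)+u\,(\nu^{-1}\chi^{k-1})(g).$$
Since $u-1$ is a unit, $\alpha$ and $\delta$ are integral, with $\alpha\equiv\nu$ and $\delta\equiv\nu^{-1}\chi^{k-1}$.

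By (A), $\beta$ is not identically zero. As $G_{\mathbf Q}$ is compact, we may rescale $e_2$ so that $\max_g|\beta(g)|=1$. Put
$$h=\beta/\delta\bmod\mathfrak m,\qquad\psi=\bar\nu^2\bar\chi^{1-k}.$$
Then $h:G_{\mathbf Q}\to\mathbf F$ is continuous and nonzero. The identity $\beta(gg')=\alpha(g)\beta(g')+\beta(g)\delta(g')$ becomes
$$h(gg')=h(g)+\psi(g)h(g').$$

The character $\psi$ factors through $\mathrm{Gal}(L/\mathbf Q)$, and $\psi(\sigma_a^{-1})=\epsilon(a)a^{k-1}$ in $\mathbf F$. So $h|_{G_L}$ is a homomorphism, and
$$h(gxg^{-1})=\psi(g)h(x)\qquad(g\in G_{\mathbf Q},\ x\in G_L).\tag{4}$$
This homomorphism is nonzero. Indeed, commutators lie in $G_L$, and $h(\tau)=0$ gives $h(\tau g\tau^{-1}g^{-1})=(u^{-1}-1)h(g)$.

**Step 2: the ramified case.** Suppose that $h(x)\ne0$ for some prime $p$ and some $x\in I_p\cap G_L$. Then $p\mid N$, so $p\ne\ell$ and $h$ kills the pro-$p$ group $P_p\cap G_L$. By (1) and (4),
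$$\psi(\phi)h(x)=h(x^p)=p\,h(x)$$
for every Frobenius element $\phi\in G_p$. Thus $\psi(\phi)=p$ for all such $\phi$. Hence $\psi$ is unramified at $p$, and $\epsilon(p)p^k\equiv1$.

**Step 3: the unramified case.** Otherwise, by (4), $h$ kills every inertia subgroup of $G_L$. The field $L$ is totally complex. So Artin reciprocity turns $h|_{G_L}$ into a nonzero homomorphism on the class group of $L$. By (4), it satisfies the hypothesis of Lemma 4. Hence $B_{k,\epsilon}\equiv0$. ∎

### 3.4. End of the proof

By Lemma 3, $\mathfrak c\mid c$, with equality unless some prime $p$ has $v_p(N)=2$ and $p\equiv\pm1\pmod\ell$.

For part 1, let $\eta$ be $\nu^2$, viewed modulo $c$. This character is even. Let $v_p(N)$ be odd. Lemma 3 forces $v_p(N)=1$, so the first alternative in part 1 never occurs. Comparing Frobenius eigenvalues in (B) and (2) gives
$$\nu(p)\equiv a_p\quad\text{or}\quad\nu(p)\equiv pa_p.\tag{5}$$
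Squaring gives $\eta(p)\equiv p^{k-2}$ or $\eta(p)\equiv p^k$. Now take norms.

For part 2, we may assume $\mathfrak c=c$ and $\ell>k+1$. By Proposition 2, $\mathfrak m$ contains $B_{k,\epsilon}/2k$, or $p^k-\epsilon^{-1}(p)$ for some $p\mid c$. These numbers lie in $\mathbf Z_{(\ell)}[\epsilon]$, so the one in $\mathfrak m$ has norm in $\ell\,\mathbf Z_{(\ell)}$. This proves Theorem 1. ∎

## 4. The other theorems of [BD]

Nothing in this section is needed for Theorem 1.

### 4.1. Complements in the reducible case

**Corollary 5** ([BD, Theorems 2.1, 2.3(1) and 2.4]). *Keep the hypotheses of Theorem 1 and the notation of §3.*

1. *If $v_2(N)=2$, then $\ell=3$. The case where $v_2(N)\ge3$ is odd does not occur.*
2. *If $N$ is square-free, then for every prime $p\mid N$, $\ell$ divides $p^k-1$ or $p^{k-2}-1$.*
3. *Let $k=2$ and $N=p_1\cdots p_tc^2$, with distinct primes $p_i\nmid c$. Suppose that no prime $p$ has $v_p(N)=2$ and $p\equiv\pm1\pmod\ell$. Then $\nu$ is primitive modulo $c$. If $\ell>3$, then $\ell$ divides the norm of some $p_i^2-\nu^2(p_i)$, or the norm of $p^2-\epsilon^{-1}(p)$ for some prime $p\mid c$, or the numerator of the norm of $B_{2,\epsilon}/4$.*

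*Proof.* Part 1 follows from Lemma 3, since the conductor of a Dirichlet character never has 2-adic valuation 1. Part 2 is (5) with $\nu=1$. Part 3 is Lemma 3 together with Proposition 2. ∎

The next statement is attributed in [BD] to Ribet, and to Mazur for prime level. Part (c) needs one more standard fact.

**(D)** Let $k=2$ and $\ell\nmid2N$. The reduction of any stable lattice in $V$ is finite flat at $\ell$, because $J_0(N)$ has good reduction there. If this reduction is an extension of $\mathbf F$ by $\mathbf F(\bar\chi)$, then its Kummer class in $\mathbf Q^\times\otimes\mathbf F$ has valuation $0$ at $\ell$. See [Se, §2.8] and [Ed, Proposition 8.2].

**Proposition 6** ([BD, Theorem 2.3(2)]). *Let $k=2$, let $N$ be square-free, and suppose that $\ell\nmid6N$ and $\bar\rho$ is reducible.*

*(a) If $p\mid N$ and $a_p=-1$, then $p\equiv-1\pmod\ell$.*

*(b) If $a_p=1$ for all $p\mid N$, then $\ell\mid\prod_{p\mid N}(p-1)$.*

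*(c) We have $a_p=1$ for some $p\mid N$.*

*Proof.* Here $\nu=1$, so (a) follows from (5).

Use the notation of §3.3, so that $\alpha\equiv1$ and $\delta\equiv\chi$. Let $p\mid N$ and $x\in I_p$, and let $\phi\in G_p$ be a Frobenius element. By (B),
$$\rho(\phi)(\rho(x)-1)=pa_p(\rho(x)-1).\tag{6}$$
The upper right entry gives $(1-pa_p)\beta(x)\equiv0$. Since $B_2=1/6$, the case of Step 3 cannot occur. So $\beta(x)\not\equiv0$ for some such $p$ and $x$. Then $pa_p\equiv1$, which proves (b).

For (c), rescale $e_2$ instead so that $\max|\gamma|=1$. Since $\beta(g)\gamma(g')=\alpha(gg')-\alpha(g)\alpha(g')\equiv0$, we now have $\beta\equiv0$. So the basis spans a stable lattice whose reduction is an extension of $\mathbf F$ by $\mathbf F(\bar\chi)$. It is nonsplit, because $\gamma\not\equiv0$ and $\tau$ acts diagonally with distinct eigenvalues.

The lower left entry of (6) gives $(1-a_p)\gamma(x)\equiv0$. If $a_p=-1$ for all $p\mid N$, the extension is therefore unramified outside $\ell$. With (D), its Kummer class has valuation $0$ at every prime. As $\ell$ is odd, the class is zero, a contradiction. ∎

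### 4.2. Dihedral and exceptional images

These cases are already short in [BD], and we follow their method with small changes. See also [Pe] for the dihedral bound.

**Theorem 7** ([BD, Theorems 3.1 and 4.1]). *Let $H$ be the projective image of $\bar\rho$.*

1. *If $H$ is $A_4$, $S_4$ or $A_5$, then $\ell\mid N$ or $\ell\le4k-3$.*
2. *If $H$ is dihedral and $N$ is square-free, then $\ell\mid N$, $\ell\le k$ or $\ell=2k-1$.*
3. *If $H$ is dihedral, $N\ge2$ and $f$ has no complex multiplication, then*
$$\ell\le\Big(2\big(4.8\,kN^2(1+\log\log N)\big)^{(k-1)/2}\Big)^{[K:\mathbf Q]}.$$

For $N=1$ the last expression is undefined, and part 2 applies.

*Proof.* For $N\ge2$ we have $4.8(1+\log\log N)>3$, so the bound in part 3 is at least $\max(N+1,2k-1)$. In all three parts we may therefore assume $\ell\nmid N$ and $\ell>k$. By (C), the ratio of the two diagonal characters of $\bar\rho|_{I_\ell}$ has order
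$$e=\frac{\ell\mp1}{\gcd(\ell\mp1,k-1)},$$
with the upper sign in the ordinary case. Since $k-1$ is odd, $e$ is even.

*Part 1.* The group $H$ has an element of order divisible by $e$. Hence $e\le4$, and $\ell\le4k-3$.

Now let $H$ be dihedral of order $2r$. As $\bar\rho$ is semisimple and $\ell$ is odd, its image has order prime to $\ell$. Let $\theta$ be the quadratic character cut out by a cyclic subgroup of index 2 in $H$. Elements with $\theta=-1$ have projective order 2, and so have trace $0$.

If $v_p(N)=1$, then $I_p$ acts unipotently in $\bar\rho$, hence trivially. The projective image of $I_\ell$ is cyclic of order $e$, so $\theta$ can ramify at $\ell$ only if $e=2$. As $\ell>k$, this means $\ell=2k-1$ in the ordinary case and $\ell=2k-3$ otherwise.

*Part 2.* Here $\bar\rho$ is unramified outside $\ell$, so $\theta$ ramifies at $\ell$ and $e=2$. Only one quadratic field is unramified at all finite primes other than $\ell$, so $r$ is odd. A subgroup of order 2 of $H$ is then its own normalizer. Hence $G_\ell$ has projective image of order 2 and acts reducibly. So $f$ is ordinary and $\ell=2k-1$.

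*Part 3.* We may assume $\ell>\max(N+1,2k-1)$. Then $\theta$ ramifies only at primes $p$ with $p^2\mid N$. Let $\Delta$ be its conductor. The integer $M=\operatorname{lcm}(N,\Delta^2)$ divides $16N$ and has the same prime factors as $N$. Twisting by $\theta$ preserves $S_k(\Gamma_0(M))$ [Sh, Proposition 3.64], so this space contains
$$\tfrac12\big((f\otimes\theta)\otimes\theta-f\otimes\theta\big)=\sum_{\theta(n)=-1}a_ne^{2\pi inz}.$$
This form is nonzero, because $f$ has no complex multiplication. The valence formula gives an integer $n$ with $\theta(n)=-1$, $a_n\ne0$ and
$$n\le\frac{kM}{12}\prod_{p\mid N}\Big(1+\frac1p\Big)\le\frac43kN^2.$$

Some prime $p$ with $\theta(p)=-1$ divides $n$ to an odd power. The Hecke relations give $a_p\ne0$, so $p^2\nmid N$. The trace of $\bar\rho$ vanishes on every Frobenius element at $p$. There are three cases.

- If $p\mid N$, then (B) gives $(1+p)a_p\equiv0$. This contradicts $\ell>N+1$.
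- If $p\nmid\ell N$, then $a_p\equiv0$.
- If $p=\ell$, then again $a_p\equiv0$. Indeed, in the ordinary case $\operatorname{tr}\bar\rho(\phi x)$ is a nonconstant function of $x\in I_\ell$, by (C).

So $\ell$ divides the nonzero norm of $a_p$. Deligne's bound on the conjugates of $a_p$ gives $\ell\le(2p^{(k-1)/2})^{[K:\mathbf Q]}$. Since $p\le\frac43kN^2$, part 3 follows. ∎
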